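\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Functions determining few directions in even characteristic]
  {Functions determining few directions:\newline
   beyond $q/2$ in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be even, and let $f:\F_q\to\F_q$ determine $N$ directions.
Sziklai, completing earlier work, proved that $f-f(0)$ is additive if
$N\le q/2+1$. We extend this to $N\le4q/7+1$. If all lines with a
determined slope meet the graph evenly, then $N\le3q/4$ is enough, and
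this bound is sharp for every $q\ge8$. When $q$ is a power of $64$, we
construct a non-additive example with $N=5q/8+1$. Thus the constant
$4/7$ cannot be raised above $5/8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=2^n$ with $n\ge2$, and let $f:\F_q\to\F_q$. We denote by $U_f$
the graph of $f$, by $D_f$ the set of slopes of the lines joining two
points of $U_f$, and by $N$ the size of $D_f$. Let $s$ be the largest
power of $2$ that divides $|\ell\cap U_f|$ for all lines $\ell$ with
slope in $D_f$.

\begin{theorem}\label{thm:main}
If $N\le4q/7+1$, then $f-f(0)$ is additive.
\end{theorem}

Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi~\cite{BBBSS} and
Ball~\cite[Theorem~1.1]{Ball} proved the following. If $s=1$, then
$N\ge(q+3)/2$. If $1<s<q$, then $\F_s$ is a subfield of $\F_q$ and
$q/s+1\le N\le(q-1)/(s-1)$. If $s>2$, then $f-f(0)$ is $\F_s$-linear.
This gives Theorem~\ref{thm:main} for $N\le q/2$, and
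Sziklai~\cite{Sziklai} recently added the value $N=q/2+1$, answering a
question from~\cite{Csajbok}. In odd characteristic $p$,
Csajb\'ok~\cite{Csajbok26} has classified the functions with at most
$(q+p)/2$ directions over non-prime fields. Over prime fields there is
a gap of linear length: by a theorem of G\'acs~\cite{Gacs}, a function
with more than $(p+3)/2$ directions has at least $2p/3-O(1)$.

Beyond $q/2+1$ there are two cases to deal with, $s=1$ and $s=2$. We
show that the first one does not occur in the range of
Theorem~\ref{thm:main}. For the second one we find the exact threshold.

\begin{theorem}\label{thm:even}
If $s\ge2$ and $N\le3q/4$, then $f-f(0)$ is additive.
\end{theorem}

\begin{theorem}\label{thm:examples}
There is a non-additive function $f:\F_q\to\F_q$ with $f(0)=0$ and
\begin{enumerate}
\item[(i)] $s=2$ and $N=3q/4+1$, whenever $n\ge3$;
\item[(ii)] $s=1$ and $N=5q/8+1$, whenever $6$ divides $n$.
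\end{enumerate}
\end{theorem}

The sets behind part~(i) are KM-arcs of type $q/4$, for which see De
Boeck and Van de Voorde~\cite{DV}; we claim no novelty for them.
Part~(ii) appears to be new. It has fewer directions than Megyesi's
example from a multiplicative subgroup of index three, where
$N=(2q+4)/3$, and it shows that the constant $2/3$ of the prime case is
not the threshold for additivity in characteristic two. We do not
determine the best constant in Theorem~\ref{thm:main}; it lies between
$4/7$ and $5/8$.

The proofs use R\'edei polynomials~\cite{Redei,BBBSS} and, as
in~\cite{Ball}, Hasse derivatives. The results of~\cite{BBBSS,Ball}
stated above are the only ones assumed in the proofs of the three
theorems.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We write $F^{[i]}$ for the $i$th Hasse derivative in $X$, that is, the
coefficient of $Z^i$ in $F(X+Z)$, and $F'=F^{[1]}$. In characteristic
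two,
\[
 F''=0,\qquad (F^2)^{[2]}=(F')^2,\qquad (F'/F)'=(F'/F)^2,
\]
and the derivative of any polynomial in $\F_q[X]$ is a square. The
degree of a nonzero rational function is that of its numerator minus
that of its denominator.

If $N=1$, then $f$ is affine, so let $N\ge2$. Affine transformations
preserve $N$, $s$, and the property of being a coset of an additive
subgroup. We may thus replace $U_f$ by a set $U\subset\F_q^2$ of $q$
points that contains the origin and whose set of directions $D$
\emph{contains the vertical direction $\infty$}. We are free to choose
which determined direction is vertical, and we have to show that $U$ is
a group. Put $d=N-1$ and $m=q-d$, so that $d$ elements of $\F_q$ lie in
$D$ and $m$ do not. Let
\[
 R(X,Y)=\prod_{(a,b)\in U}(X+aY+b)=\sum_{j=0}^{q}r_j(Y)X^j,
 \qquad h(X,Y)=R(X,Y)+X^q+X .
\]
If $k_c(y)$ counts the points $(a,b)\in U$ with $b=ay+c$, where
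$y,c\in\F_q$, then
\begin{equation}\label{eq:fiber}
 R(X,y)=\textstyle\prod_{c\in\F_q}(X+c)^{k_c(y)}.
\end{equation}
Three facts will be used here and in the next section.
(a)~$R$ is monic in $X$ and has total degree $q$, so $\deg r_j\le q-j$.
Its $q$ roots $aY+b$ in $\F_q[Y]$ are distinct.
(b)~For $y\notin D$ we have $R(X,y)=X^q+X$. Hence $h=MA$, where
$M=\prod_{y\notin D}(Y+y)$ has degree $m$ and $A\in\F_q[X,Y]$ has total
degree at most $d$.
(c)~For $y\in D\cap\F_q$, the polynomial $h(X,y)$ is nonzero, has degree
at most $d$, and vanishes at all roots of $R(X,y)$. So at most $d$ of
the numbers $k_c(y)$ are positive.

Now let $d\le4q/7$. As $q\ge4$, this implies $N\le3q/4$, so by
Theorem~\ref{thm:even} it is enough to exclude $s=1$. Suppose that a
line with a determined direction meets $U$ in an odd number of points,
and choose the coordinates so that this line is not vertical.

In Steps~1--3, $y$ is any element of $D\cap\F_q$ for which $P=R(X,y)$
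satisfies $P'\ne0$; the slope of our line is one such element. As $P$
has a multiple root, $P'$ is not constant. Put $\rho=q-\deg P'$.
By~(c),
\begin{equation}\label{eq:rho}
 \rho>q-d\ge3q/7.
\end{equation}

\smallskip\noindent\emph{Step 1: two auxiliary polynomials.}
Since $P'/P=\sum_ck_c(y)/(X+c)$, both
\[
 S=(X^q+X)P'/P\qquad\text{and}\qquad K=h(X,y)P'/P=P'+S
\]
are polynomials. Their degrees are $\deg S=q-\rho>0$ and
$t:=\deg K\le d-\rho<q/7$. Differentiating the definition of $S$ and
multiplying by $X^q+X$, we find
\begin{equation}\label{eq:S}
 S^2+S=(X^q+X)S'.
\end{equation}
So $S$ takes only the values $0$ and $1$ on $\F_q$, and $S'$ is nonzero,
of degree $\sigma:=q-2\rho$. Since $K'=S'$, we have $0\le\sigma<t$.
The second Hasse derivative of \eqref{eq:S} is
$(S')^2+S^{[2]}=(X^q+X)(S')^{[2]}$. Its left side has degree less than
$q$, and therefore $S^{[2]}=(S')^2$. Write $P'=V^2$. The second Hasse
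derivative of $V^2=S+K$ now reads
\begin{equation}\label{eq:V}
 (V')^2=(S')^2+K^{[2]},\qquad\text{so}\qquad
 \deg V'\le\max\{\sigma,t/2\}<t.
\end{equation}

\smallskip\noindent\emph{Step 2: there are no three-point lines.}
We claim that $V'=0$. Let $H=K^2+K$, so that $\deg H=2t$ and $H'=S'$.
Let $x$ be a root of $V$ in an algebraic closure of $\F_q$. If
$P(x)\ne0$, then $K(x)=0$ by the definition of $K$. If $P(x)=0$, then
$x\in\F_q$ and $K(x)=S(x)\in\{0,1\}$. In both cases $H(x)=0$. As $V'/V$
has only simple poles, $W=HV'/V$ is a polynomial.

Suppose that $V'\ne0$, and put $\delta=\deg V-\deg V'$. By
\eqref{eq:rho},
\[
 2\deg V-4t\ge(q-\rho)-4(d-\rho)>4q-7d\ge0 .
\]
Thus $\deg V>2t$, and \eqref{eq:V} gives $\delta>t$. In
\[
 W'=H'\,(V'/V)+H\,(V'/V)^2
\]
the two terms have degrees $\sigma-\delta$ and $2t-2\delta$. Both are
negative, so the polynomial $W'$ is zero. This means that $H'=HV'/V$,
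whence $\delta=2t-\sigma$ and $\deg V'=\deg V-2t+\sigma>\sigma$. Then
$\deg V'\le t/2$ by \eqref{eq:V}, and
\[
 q-\rho=2\deg V\le5t-2\sigma\le5(d-\rho)-2(q-2\rho)=5d-2q-\rho .
\]
This says $d\ge3q/5$, which is false. The claim follows.

A root of $P$ of multiplicity three would be a simple root of $V$, so
\emph{no $k_c(y)$ equals $3$}. Moreover, \eqref{eq:V} becomes
$(S')^2=K^{[2]}$, so $2(q-2\rho)\le t\le d-\rho$. Together with
$\sigma\ge0$, this yields
\begin{equation}\label{eq:range}
 10q/21\le(2q-d)/3\le\rho\le q/2 .
\end{equation}

\smallskip\noindent\emph{Step 3: pairs in one direction.}
Let $\pi(y)=\sum_ck_c(y)(k_c(y)-1)$ be the number of ordered pairs of
distinct points of $U$ that determine the slope $y$. For even $k$ we
have $(k-2)(k-4)\ge0$, i.e.\ $k(k-1)\ge5k-8$. For odd $k\ne3$ we have
$(k-1)(k-5)\ge0$, i.e.\ $k(k-1)\ge5k-5$. If $Q$ is the product of the
factors $X+c$ with $k_c(y)$ odd, then $Q'/Q=P'/P$ has degree $-\rho$,
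so at least $\rho$ of the $k_c(y)$ are odd. Summing over the positive
$k_c(y)$, of which there are at most $d$, we obtain
\begin{equation}\label{eq:pairs}
 \pi(y)\ge5q-8d+3\rho\ge2(q-d)+3(\rho-q/7).
\end{equation}

\smallskip\noindent\emph{Step 4: all pairs.}
Let $j$ be the largest odd index with $r_j\ne0$. Since $P'$ was not
constant, $j\ge3$. By~(a), there are at least $j$ elements $y\in\F_q$
with $r_j(y)\ne0$, and by~(b) they lie in $D$. Steps~1--3 apply to each
of them with the same value $\rho=q-j+1$. So \eqref{eq:pairs} holds for
more than $q-\rho$ slopes. For every $y\in D\cap\F_q$, the inequality
$k(k-1)\ge2(k-1)$ and~(c) give $\pi(y)\ge2(q-d)$. Hence
\[
 q(q-1)\ge\sum_{y\in D\cap\F_q}\pi(y)\ge2d(q-d)+3(q-\rho)(\rho-q/7).
\]
By \eqref{eq:rho} and \eqref{eq:range}, $q/2<d\le4q/7$, so the first
term on the right is at least $24q^2/49$. The second one increases with
$\rho$ in the range \eqref{eq:range}, so it is at least $11q^2/21$. But
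$24/49+11/21=149/147>1$, a contradiction. \qed

\smallskip
The constant $4/7$ is the limit of Step~2. If $q$ is a power of $8$ and
$e=(q-1)/7$, then
\[
 X^q+X^{4e+1}+X^{2e+1}+X^{e+1}=X^{e+1}(X^e+1)^3(X^{3e}+X^{2e}+1)
\]
splits over $\F_q$ and has triple roots, while $4e+1=(4q+3)/7$.

\section{Proof of Theorem~\ref{thm:even}}

We keep the general notation of Section~\ref{sec:main} and the facts
(a)--(c). By the results of~\cite{BBBSS,Ball}, we may assume that $s=2$
and $N\ge q/2+1$. Thus
\begin{equation}\label{eq:m}
 q/4<m\le q/2 .
\end{equation}
The conclusion of Step~1 is due to Csajb\'ok~\cite{Csajbok}, and Step~5
adapts the end of the proof in~\cite{Sziklai}. Steps~2--4 serve to lower
the $X$-degree of $h$ from $d$ to $q/2$.

\smallskip\noindent\emph{Step 1: parallel secants have equal size.}
For each $y\in\F_q$, the polynomial $R(X,y)$ is a square or equals
$X^q+X$. So for odd $j\ge3$ the coefficient $r_j$ vanishes on $\F_q$,
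and $r_j=0$ by~(a). Thus $R'=r_1(Y)$, and evaluation at a root $aY+b$
gives
\[
 r_1(Y)=\prod_{(u,v)\in U\setminus\{(a,b)\}}\bigl((a+u)Y+b+v\bigr)\ne0 .
\]
The number of further points of $U$ on the line of slope $y$ through
$(a,b)$ is therefore the multiplicity of $y$ as a root of $r_1$; for
$y=\infty$ it is $q-1-\deg r_1$. These numbers do not depend on
$(a,b)$. So for each $y\in D$ there is an $s_y\ge2$ such that all lines
of slope $y$ contain $0$ or $s_y$ points of $U$. It divides $q$, and
counting the points of $U$ from one of them we get
\begin{equation}\label{eq:sum}
 \textstyle\sum_{y\in D}(s_y-2)=q-1-N=m-2 .
\end{equation}
Hence $s_y=2$ for at least $N-(m-2)/2\ge2$ directions. From now on, let
one of these be vertical, and let $E\subset\F_q$ consist of the others.
Then $E\ne\emptyset$ and
\begin{equation}\label{eq:E}
 2|E|+m\ge2N>q .
\end{equation}

\smallskip\noindent\emph{Step 2: division by $R^2$.}
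Let $B=R^{[2]}=MA^{[2]}$. It contains only even powers of $X$, and
$\deg_XB\le d$. It is nonzero, because for $y\in E$ we have
$R(X,y)=Q^2$ with $Q$ squarefree, and $B(X,y)=(Q')^2$. Division with
remainder in $\F_q[Y][X]$ gives
\begin{equation}\label{eq:div}
 h^2B=R^2T+L,\qquad\deg_XL<2q .
\end{equation}
We claim that in fact $\deg_XL\le q$.

Let $(a,b)\in U$ and put $X=aY+b$. Then $R(X+aZ,Y+Z)=0$, and the
coefficient of $Z^2$ gives $a^2B+a\dot r_1+R_2=0$. Here
$\dot r_1=dr_1/dY$, and $R_2$ is the second Hasse derivative of $R$ in
$Y$. For the same value of $X$ we have $h=X^q+X=a\Pi$, where
$\Pi=Y^q+Y$. Therefore
\[
 \Theta=h^2B+\Pi\,\dot r_1h+\Pi^2R_2
\]
vanishes at all roots of $R$. The only odd power of $X$ that can occur
in $\Theta$ or in $R$ is $X$ itself, and $r_1\ne0$. So
$(\Theta+\lambda R)'=0$ for a suitable $\lambda\in\F_q(Y)$. Every root
of $R$ is then a multiple root of $\Theta+\lambda R$, and $R^2$ divides
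$\Theta+\lambda R$. As the latter differs from $h^2B$ by a polynomial of
$X$-degree at most $q$, the claim is proved.

\smallskip\noindent\emph{Step 3: long secants give factors of $T$.}
Assume that $T\ne0$, and put $t=\deg_XT$. Fix $y\in D$ with
$w:=s_y\ge4$. Put $Z=Y+y$, and let $Z^j$ be the highest power of $Z$
dividing $T$. We show that
\begin{equation}\label{eq:local}
 j\ge(w-2)(1-t/m).
\end{equation}
This is clear if $j\ge w-2$, so let $j<w-2$. In this step a subscript
$i$ on $B,F,L$ or $T$ denotes the coefficient of $Z^i$. Since $T_j$ is
nonzero and has degree at most $t$, it is enough to find $m/(w-2)$ or
more roots of $T_j$ of multiplicity at least $w-2-j$.

Write $P=R(X,y)=Q^w=X^q+g$, where $Q$ is squarefree of degree $q/w$, and
consider the ring of power series $\mathcal O=\F_q[X][[Z/Q]]$. With
$c=ay+b$, which is a root of $Q$, a linear factor of $R$ takes the form
$(X+c)\bigl(1+aZ/(X+c)\bigr)$. Hence $R/P$ is a unit of $\mathcal O$,
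and the coefficients of the powers of $Z$ in $P/R$ have degree at most
$0$ in $X$. Since $B$ is the sum of the products of $q-2$ linear
factors of $R$, we also have
\begin{equation}\label{eq:B}
 B\in Q^{w-2}\mathcal O .
\end{equation}

\emph{Case 1: $\deg g\le q/2$.} We have $h=(R+P)+(g+X)$, and
$(g+X)^2B$ has $X$-degree less than $2q$. So \eqref{eq:div} gives
\[
 F:=(1+P/R)^2B=T+\widetilde L/R^2
\]
for a polynomial $\widetilde L$ with $\deg_X\widetilde L<2q$. By
\eqref{eq:B}, $F\in Q^{w-2}\mathcal O$, so $F_j$ is a polynomial
divisible by $Q^{w-2-j}$. The coefficient of $Z^j$ in
$\widetilde L/R^2=(\widetilde L/P^2)(P/R)^2$ is zero or has negative
degree. It equals the polynomial $F_j+T_j$, so $T_j=F_j$. The roots of
$Q$ are as required, because $q/w\ge2m/w\ge m/(w-2)$ by \eqref{eq:m}.

\emph{Case 2: $\deg g>q/2$.} Let $Z^k$ be the highest power of $Z$
dividing $B$. It also divides the quotient $T$ and the remainder $L$
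in \eqref{eq:div}. The coefficients of $Z^k$ give
\[
 g^2B_k+P^2T_k=L^*,\qquad\text{where}\quad L^*=L_k+X^2B_k .
\]
Here $\deg L^*\le q$ by Step~2, while $\deg(g^2B_k)>q$. So $T_k\ne0$,
that is, $k=j$. Both $g^2$ and $P^2$ are polynomials in $X^{2w}$, so
their Hasse derivatives of orders $1,\dots,w-1$ vanish. For $0<i<w$,
take the $i$th derivative of the last identity and eliminate $g^2$:
\[
 P^2\bigl(B_jT_j^{[i]}+B_j^{[i]}T_j\bigr)=B_j(L^*)^{[i]}+B_j^{[i]}L^* .
\]
The right side has degree less than $2q$. Hence
\begin{equation}\label{eq:wronski}
 B_jT_j^{[i]}=B_j^{[i]}T_j\qquad(0<i<w).
\end{equation}
For a root $c$ of $Q$, let $e_c$ be its multiplicity in $B_j$. By
\eqref{eq:B}, $e_c\ge w-2-j>0$, and so $e_c\ge2$, as $B_j$ is a square.
Let $C$ be the set of roots $c$ of $Q$ with $e_c<w$. For $c\in C$ we
have $B_j^{[e_c]}(c)\ne0$, so \eqref{eq:wronski} with $i=e_c$ shows
that $(X+c)^{e_c}$ divides $T_j$. Finally,
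\[
 q-m\ge\deg B_j\ge2|C|+w(q/w-|C|)=q-(w-2)|C| ,
\]
so $|C|\ge m/(w-2)$. This proves \eqref{eq:local}.

\smallskip\noindent\emph{Step 4: the quotient vanishes.}
As $h^2B=M^3A^2A^{[2]}$, we have $T=M^3T^*$, where $T^*$ is the
quotient of $A^2A^{[2]}$ by $R^2$. The divisor $R^2$ is monic in $X$,
and its total degree equals its $X$-degree $2q$. So, if $T\ne0$, the
total degree of $T^*$ is at most $3d-2-2q=q-3m-2$. On the other hand,
the powers of $Y+y$ found in Step~3 are coprime to $M$, so they divide
the coefficient of $X^t$ in $T^*$. All $y$ with $s_y\ge4$ lie in
$\F_q$, so \eqref{eq:sum} and \eqref{eq:local} give
\[
 q-3m-2\ge t+(m-2)(1-t/m)\ge m-2 .
\]
This contradicts \eqref{eq:m}. Hence $T=0$. Now $h^2B=L$ has $X$-degree
at most $q$, and therefore $\deg_Xh\le q/2$.

\smallskip\noindent\emph{Step 5: additivity.}
Let $y\in E$ and $R(X,y)=Q^2$, where $Q$ is squarefree of degree $q/2$.
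By~(c) and Step~4, $h(X,y)=\mu Q$ with $\mu\in\F_q$, that is,
$Q^2+\mu Q=X^q+X$. It follows that all positive exponents in $Q$ are
powers of two: if $i$ were the largest exception, then $X^{2i}$ would
occur on the left side only. Next, $Q$ divides
$\frac{\partial R}{\partial Y}(X,y)$ by the product rule. This
polynomial equals $\frac{\partial h}{\partial Y}(X,y)$, so it has degree
at most $q/2$ and is a scalar multiple of $Q$.

Let $j\ge3$ not be a power of two. We have just seen that $r_j$ and its
derivative vanish on $E$. By~(b), $r_j$ also vanishes at the $m$
elements outside $D$. So $r_j=0$ by~(a) and \eqref{eq:E}. As $U$
contains the origin, $r_0=0$ too. Thus $R$ is an additive polynomial in
$X$, and its roots $aY+b$ form a group. Hence so does $U$. \qed

\section{Proof of Theorem~\ref{thm:examples}}

In both parts we give a set $U\subset\F_q^2$ of $q$ points that contains
the origin, is not a group, and determines the vertical direction. A
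linear map sending an undetermined direction to $\infty$ turns $U$ into
the graph of the required function.

\smallskip\noindent\emph{Part (i).}
Let $\Tr$ be the trace from $\F_q$ to $\F_2$, and let
$e_1,e_2,e_3\in\F_q$ be linearly independent over $\F_2$. Read the
indices modulo $3$, and write $x_i=\Tr(e_ix)$ for $x\in\F_q$. Put
\[
 U=\{(0,x):x_1=x_2=x_3\}\ \cup\
 \textstyle\bigcup_{i=1}^3\{(e_i,x):x_{i+1}=1,\ x_{i+2}=0\}.
\]
This set has $q/4$ points, an even number, on each of four vertical
lines. It is not a group, since $\{0,e_1,e_2,e_3\}$ is not. The function
$\chi(z_1,z_2,z_3)=1+\sum_iz_i+\sum_iz_iz_{i+1}$ on $\F_2^3$ equals $1$
exactly when $z_1=z_2=z_3$. For $y\in\F_q$ put
$u_i=\Tr(e_{i+1}e_{i+2}y)$. Then, modulo $2$,
\[
 k_c(y)\equiv\chi(c_1,c_2,c_3)
 +\sum_{i=1}^3(c_{i+1}+u_{i+2})(c_{i+2}+u_{i+1}+1)
 \equiv\chi(u_1,u_2,u_3).
\]
If $u_1=u_2=u_3$, then all $q$ lines of slope $y$ meet $U$, so $y$ is
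not determined. Otherwise all of them meet $U$ evenly, and $y$ is
determined. The first case means
$\Tr(e_3(e_1+e_2)y)=\Tr(e_1(e_2+e_3)y)=0$. The two coefficients of $y$
are distinct and nonzero, so there are $q/4$ solutions. Hence
$N=3q/4+1$ and $s\ge2$. As $U$ is not a group, $s=2$.

\smallskip\noindent\emph{Part (ii), $q=64$.}
We place cosets of a multiplicative subgroup on concurrent lines, as in
Megyesi's construction and its generalization in~\cite{HM}. The map
$x\mapsto x^9$ sends $\F_{64}^*$ onto $\F_8^*$, and its kernel $G$ has
order $9$ and contains $\F_4^*$. Let $\Lambda\subset\F_8$ be the set of
the three roots of $X^3+X^2+1$, so that $\F_8^*\setminus\Lambda$
consists of $1$ and the three roots of $X^3+X+1$. Put
\[
 U_0=\{(0,0)\}\cup\{(0,b):b^9\in\Lambda\}\cup
 \{(a,va):a\in G,\ v\in\F_4\}.
\]
It has $1+27+36=64$ points. A slope $y$ is undetermined if and only if
$(a,b)\mapsto ay+b$ is injective on $U_0$, that is, if and only if
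\begin{equation}\label{eq:norms}
 \{(y+v)^9:v\in\F_4\}=\F_8^*\setminus\Lambda .
\end{equation}
This condition depends only on the coset $y+\F_4$. If it holds, then
the coset differs from $\F_4$ and contains exactly one element of $G$.
Conversely, let $\zeta$ be one of the six elements of $G\setminus\F_4$.
Then $\zeta^9=1$, and for $v\in\F_4^*$,
\[
 (\zeta+v)^9=(\zeta+v)(\zeta^{-1}+v^{-1})=\eta+\eta^{-1},
 \qquad\text{where }\eta=\zeta/v .
\]
As $\eta$ has order $9$, we have $\eta^3+\eta^{-3}=1$, so
$\eta+\eta^{-1}$ is a root of $X^3+X+1$. No two of the three elements
$\eta$ are inverse to each other, because $\zeta^2\notin\F_4$. So all
three roots occur, and $y=\zeta$ satisfies \eqref{eq:norms}. Hence
exactly $6\cdot4=24$ slopes are undetermined.

\smallskip\noindent\emph{Part (ii), $q$ a power of $64$.}
We use the standard cone construction (see, e.g.,~\cite{VdV}). Let
$\tau$ be the trace from $\F_q$ to $\F_{64}$, and put
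\[
 U=\{(a,b)\in\F_{64}\times\F_q:(a,\tau(b))\in U_0\}.
\]
Then $|U|=q$. For $a\in\F_{64}$ we have $\tau(ay+c)=a\tau(y)+\tau(c)$,
so the line $b=ay+c$ has as many points in $U$ as the line
$b=a\tau(y)+\tau(c)$ has in $U_0$. Thus $U$ determines $y$ if and only
if $U_0$ determines $\tau(y)$, and $N=q+1-24q/64=5q/8+1$. The line
$a=0$ contains $7q/16$ points of $U$. This is not a power of two, so
$U$ is not a group, and $s=1$ by Theorem~\ref{thm:even}. \qed

\section{R\'edei-type blocking sets}

A blocking set $\mathcal B$ of $\PG(2,q)$ is of \emph{R\'edei type} if
exactly $q$ of its points lie off some line. If it is also minimal and
$|\mathcal B|\le2q$, then $\mathcal B=U_f\cup D_f$ in suitable
coordinates, and $|\mathcal B|=q+N$. Conversely, each set $U_f\cup D_f$
is a minimal blocking set of R\'edei type; see~\cite[Section~1]{Csajbok}.
If $f$ is additive, then $U_f\cup D_f$ is the $\F_2$-linear set given by
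the subspace $U_f\times\F_2$ of $\F_q^3$;
see~\cite[Section~3]{Sziklai}. If all lines meet $U_f\cup D_f$ in an odd
number of points, then $s\ge2$. Theorems~\ref{thm:main}
and~\ref{thm:even} therefore have the following consequence.

\begin{corollary}\label{cor:redei}
Let $\mathcal B$ be a minimal blocking set of R\'edei type in
$\PG(2,q)$, where $q\ge4$ is even. Suppose that
$|\mathcal B|\le11q/7+1$, or that $|\mathcal B|\le7q/4$ and every line
meets $\mathcal B$ in an odd number of points. Then $\mathcal B$ is an
$\F_2$-linear set.
\end{corollary}

In~\cite{Sziklai} this was proved for small blocking sets, that is, for
$|\mathcal B|\le3q/2+1$. In the other direction, when $q$ is a power of
$64$, Theorem~\ref{thm:examples}(ii) gives a minimal blocking set of
R\'edei type with $13q/8+1$ points. It is not linear: since $s=1$, some
line meets it in an even number of points, whereas a linear blocking
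set in characteristic two meets every line in an odd number of points.
We leave open whether a smaller non-linear example exists, or
equivalently, whether $N\le5q/8$ can hold for a function $f$ such that
$U_f\cup D_f$ is not linear.

\end{document}
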